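# Exact capacities of depolarising devices with indefinite input-output direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bidirectional quantum device can be traversed forwards, backwards, or in a coherent superposition of the two directions. Liu, Yang and Chiribella showed that the superposition improves communication through depolarising noise. Their analysis left open the classical capacity beyond qubits, the quantum capacity, and the best choice of backward process. Here we determine the classical capacity of their protocol in every dimension, with a strong converse. For qubits, we then identify a backward process that is optimal for every communication task. It is the time reversal of a spin $1/2$, and it heralds whether any error has occurred. At depolarising probability $q$, we obtain the optimal classical and two-way assisted capacities for all $q$. We prove that the optimal unassisted quantum capacity is exactly $1-\frac{3q}{4}\log_2 3$ for $q\le 7/9$, although the effective channel is not degradable for $q>2/3$. The quantum capacity stays positive for $q<0.841$, compared with $q<0.495$ in the original analysis.

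## I. Introduction

The rate at which a noisy device transmits information depends on how it is placed between sender and receiver. When the placement is controlled by a quantum system, interference between the alternatives can remove part of the noise. This effect has been studied for superpositions of paths [3, 4] and of causal orders [5].

Another possibility arises for bidirectional devices, whose two ports can exchange roles. The quantum time flip [2] uses such a device in a superposition of its forward and backward directions. It has been demonstrated with photons [6, 7], placed in a hierarchy of higher-order transformations [8], and applied to noisy metrology [9].

Its use for communication was introduced by Liu, Yang and Chiribella [1], who took the backward process to be the transpose of the forward one. For the flipped depolarising channel, they found the classical capacity in dimension $d=2$, the Holevo information in every dimension, and a lower bound on the quantum capacity. For qubits, this bound is positive for depolarising probability $q<0.495$. Since both the Holevo information and the coherent information can be superadditive [10, 11], the last two results do not determine capacities.

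In this paper we obtain three improvements.

1. We find the classical capacity of the flipped depolarising channel for every $d$ and every $q$, and prove a strong converse.
2. For qubits, we find the optimal way of superposing the two directions. It strictly increases the classical capacity for every $0<q<1$, and raises the probability of heralded noiseless transmission from $q/4$ to $1-3q/4$.
3. We determine the quantum capacity of the optimal qubit protocol exactly for $q\le7/9$, and to within $0.067$ qubits for all other $q$. For example, at $q=1/3$ it is $0.6038$. The lower bound of Ref. [1] at this point is $0.2063$, and we show that their protocol cannot exceed $1/2$.

Section II describes the communication model and the related literature. Section III identifies the optimal inversion for qubits. Section IV gives the capacities, with the longer derivations in the appendices, and Section V lists the questions that remain open.

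## II. Communication model with a general input-output inversion

### A. Inversions and the time flip

A bidirectional device is described by a bistochastic channel $\mathcal C$, with Kraus operators $C_i$. Its backward process has Kraus operators
$$\theta_U(C_i)=UC_i^TU^\dagger ,$$
where $U$ is a fixed unitary [2]. The time flip acts on the target and on a control qubit, with Kraus operators
$$F_i=C_i\otimes|0\rangle\langle0|+\theta_U(C_i)\otimes|1\rangle\langle1| .\tag{1}$$
The resulting channel is linear in $\mathcal C$ and independent of the Kraus representation.

Inverting twice returns every device to itself exactly when $U\overline U$ is proportional to the identity, that is, when $U^T=\pm U$. A symmetric unitary can be written as $U=WW^T$ with $W$ unitary, and then $\theta_U$ is the transposition in another basis. Antisymmetric unitaries exist only in even dimension. For qubits the only one, up to a phase, is the Pauli matrix $Y$. Ref. [1] allows a general $U$ in its definitions, but computes capacities only for $U=I$.

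### B. The effective channel and its capacities

As in Ref. [1], Alice supplies the target and Bob receives it. A provider, Charlie, prepares the control independently of the message, measures it at the end, and tells Bob the outcome. If he prepares $|+\rangle$ and measures in the basis $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$, the effective channel is
$$[\mathcal F_U(\mathcal C)](\rho)=\sum_{\pm}\sum_iC_i^\pm\rho\,C_i^{\pm\dagger}\otimes|\pm\rangle\langle\pm|,\qquad C_i^\pm=\frac{C_i\pm\theta_U(C_i)}2 .\tag{2}$$
For $U=I$ and transposition invariant channels, this preparation and measurement are optimal [1, Proposition 2].

Our main example is the depolarising channel
$$\mathcal N_q(\rho)=(1-q)\rho+q\operatorname{Tr}[\rho]\,I/d,\qquad 0\le q\le1 .$$
Since it is unitarily covariant, all symmetric choices of $U$ give effective channels equivalent to $\mathcal F_I(\mathcal N_q)$.

We write $C$, $Q$ and $P$ for the classical, quantum and private capacities, and $Q_\leftrightarrow$ for the quantum capacity with two-way classical communication. The classical capacity is the regularised Holevo information [13]. The quantum capacity is [14]
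$$Q(\mathcal N)=\lim_{n\to\infty}\frac1n\max_\rho I_{\rm c}(\mathcal N^{\otimes n},\rho),\qquad I_{\rm c}(\mathcal N,\rho)=H(\mathcal N(\rho))-H(\mathcal N^c(\rho)),$$
where $\mathcal N^c$ is a complementary channel. We use $\log$ for the base-2 logarithm, $h$ for the binary entropy, and $\eta(x)=-x\log x$.

A *flagged mixture* applies one of several channels, chosen at random independently of the input, and reveals the choice. Its coherent information is the average of those of its components. Post-processing the output of a channel increases neither its coherent information nor its capacities.

### C. Relations with other results in the literature

Additivity of the Holevo information is known for depolarising and unital qubit channels [15], for entanglement-breaking channels [16, 17], and for tensor powers of the Werner-Holevo channel [18]. Wu recently proved it for all phase-covariant channels [19], following work on generalised amplitude damping (see [20] and the references in [19]). The map that we need in Section IV A has only orthogonal symmetry, and for $d\ge3$ it generally lies outside these classes. Single-use quantities for related maps were computed in Ref. [21].

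The closest precedent for our Lemma 1 is Wu's block entropy inequality [19, Theorem 3.1]. It bounds the entropy gained by adding a positive matrix to a block-diagonal background, and its proof enlarges the background by operator monotonicity. Here the background is not block diagonal, and we need a bound for Schatten norms.

Flagged mixtures are a standard tool for bounding quantum capacities [22, 23]. In particular, they are known to be degradable when a unitary component has weight at least $1/2$ [23]. Additivity without degradability has been studied for flagged amplitude damping [24], and has recently been proved for low-noise channels [25, 26] and for depolarising noise combined with erasure [27]. For qubit inputs, the general criterion of Ref. [25] requires a coherent information of at least $47/48$, whereas our Theorem 4 reaches down to about $0.075$. Like Refs. [25, 26], we compare the receiver and the environment with their outputs on the maximally mixed state. The telescoping argument that passes from one use to many is standard [28].

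## III. The optimal inversion for qubit devices

Every $2\times2$ matrix satisfies $YC^TY=\operatorname{Tr}[C]\,I-C$. Thus $\theta_Y$ fixes the identity and changes the sign of all three Pauli matrices. It sends a rotation in $SU(2)$ to its inverse, as the time reversal of a spin $1/2$ does. The equivalence of transposition and inversion for qubits was noted in Ref. [2].

**Proposition 1.** *Let $\mathcal C$ be a bistochastic qubit channel, and write $C_i=c_iI+T_i$ with $T_i$ traceless. Then*
$$[\mathcal F_Y(\mathcal C)](\rho)=f\,\rho\otimes|+\rangle\langle+|+\sum_iT_i\rho T_i^\dagger\otimes|-\rangle\langle-| ,\tag{3}$$
*where $f=\sum_i|c_i|^2$ is the entanglement fidelity of $\mathcal C$.*

**Proof.** Substitute $\theta_Y(C_i)=c_iI-T_i$ into Eq. (2). ∎

For the depolarising channel, Eq. (3) gives $\mathcal F_Y(\mathcal N_q)=\mathcal K_p$ with $p=3q/4$, where
$$\mathcal K_p(\rho)=(1-p)\,\rho\otimes|+\rangle\langle+|+p\,\mathcal V(\rho)\otimes|-\rangle\langle-|,\qquad \mathcal V(\rho)=\frac{X\rho X+Y\rho Y+Z\rho Z}{3}.\tag{4}$$
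The channel $\mathcal V$ is the optimal approximation to the universal NOT gate [29]. It multiplies the Bloch vector by $-1/3$ and commutes with every unitary conjugation. It is entanglement breaking, since it can be realised by measuring a random Pauli observable and preparing the opposite eigenstate.

With $U=I$, the control separates the error $Y$ from $\{I,X,Z\}$. With $U=Y$, it separates $I$ from $\{X,Y,Z\}$. The second choice is the best possible, even if arbitrary unitaries are inserted in the two arms and Bob receives the control coherently.

**Theorem 1.** *Let $U_0,U_1,W_0,W_1$ be qubit unitaries, and let $\mathcal G(\mathcal C)$ be the channel on target and control with Kraus operators*
$$U_0C_iW_0\otimes|0\rangle\langle0|+U_1C_i^TW_1\otimes|1\rangle\langle1| .$$
*For every $q\in[0,1]$ there is a channel $\Lambda$ such that*
$$\mathcal G(\mathcal N_q)=\Lambda\circ(\mathcal K_{3q/4}\otimes\mathcal I_{\rm control}).$$

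**Proof.** First take $q=1$. Put $S=W_1W_0^\dagger$, and use the Kraus operators $\sigma S/2$ for $\mathcal N_1$, with $\sigma\in\{I,X,Y,Z\}$. Write $\sigma^T=\epsilon_\sigma\sigma$, where $\epsilon_\sigma=-1$ only for $\sigma=Y$. The Kraus operators of $\mathcal G(\mathcal N_1)$ are then
$$\tfrac12L_{\epsilon_\sigma}(\sigma W_1\otimes I),\qquad L_\pm=U_0\otimes|0\rangle\langle0|\pm U_1S^T\otimes|1\rangle\langle1| .$$
Let $O=YW_1$. Up to phases, the three operators $\sigma W_1$ with $\sigma\ne Y$ are $XO$, $YO$ and $ZO$. Let $\Lambda_\pm$ be conjugation by the unitary $L_\pm(O\otimes I)$. Since $\mathcal V$ commutes with conjugation by $O$,
$$\mathcal G(\mathcal N_1)=\tfrac14\Lambda_-+\tfrac34\Lambda_+\circ(\mathcal V\otimes\mathcal I).$$
For general $q$, linearity gives
$$\mathcal G(\mathcal N_q)=\Big[(1-q)\,\mathcal G(\mathcal I)+\frac q4\Lambda_-\Big]+\frac{3q}4\Lambda_+\circ(\mathcal V\otimes\mathcal I).$$
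The term in brackets is $1-3q/4$ times a channel. Let $\Lambda$ apply this channel when the flag of $\mathcal K_{3q/4}$ is $+$, and apply $\Lambda_+$ when it is $-$. ∎

Given the output of $\mathcal K_{3q/4}$, Bob can therefore prepare the control himself and reproduce any other protocol of this form. This holds even if the controls of different uses are entangled with each other. **The capacities of $\mathcal K_{3q/4}$ are thus the optimal capacities over all inversions, control states and measurements.**

The flip with $U=Y$ also meets the requirement, adopted in Ref. [1] from Ref. [12], that communication should be impossible independently of the device. Indeed, fix an encoded qubit state $\rho$ and a control state $\omega$. Let $\mathcal C$ be the equal mixture of a $\pi$ rotation about the Bloch axis of $\rho$ and a $\pi$ rotation about an orthogonal axis. Its Kraus operators are traceless and $\mathcal C(\rho)=I/2$, so the flip outputs $I/2\otimes Z\omega Z$. Hence an overall channel that does not depend on $\mathcal C$ cannot depend on its input either.

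## IV. Communication capacities with indefinite input-output direction

### A. Classical information through depolarising channels in every dimension

We first treat the protocol of Ref. [1] for arbitrary $d\ge2$. The argument covers all devices of the form
$$\mathcal C=\Phi_++\Phi_-,\qquad\Phi_+(\rho)=c\rho+a\big(\operatorname{Tr}[\rho]I+\rho^T\big),\qquad\Phi_-(\rho)=b\big(\operatorname{Tr}[\rho]I-\rho^T\big),\tag{5}$$
where $a,b,c\ge0$ and the weights $w_+=c+(d+1)a$ and $w_-=(d-1)b$ sum to one. The depolarising channel corresponds to $a=b=q/2d$ and $c=1-q$.

The map $\Phi_+$ has the symmetric Kraus operators $\sqrt c\,I$ and $\sqrt{a/2}\,(|i\rangle\langle j|+|j\rangle\langle i|)$. The map $\Phi_-$ has the antisymmetric ones $\sqrt{b/2}\,(|i\rangle\langle j|-|j\rangle\langle i|)$. Consequently,
$$[\mathcal F_I(\mathcal C)](\rho)=\Phi_+(\rho)\otimes|+\rangle\langle+|+\Phi_-(\rho)\otimes|-\rangle\langle-| .$$

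**Theorem 2.** *For every device of the form (5),*
$$C\big(\mathcal F_I(\mathcal C)\big)=\log d+\eta(w_+)+\eta(w_-)-\eta(c+2a)-(d-1)\big[\eta(a)+\eta(b)\big].\tag{6}$$
*This rate is achieved by encoding and measuring in the computational basis. At every higher rate, the success probability of any code decays exponentially with the number of uses.*

The proof is in Appendix A. For the depolarising channel, Eq. (6) coincides with the Holevo information computed in Ref. [1], which is therefore the capacity for all $d$. In odd dimension, this settles the classical capacity for every inversion that squares to the identity.

### B. Optimal classical and two-way assisted communication for qubits

**Theorem 3.** *For every $q\in[0,1]$,*
$$C\big(\mathcal F_Y(\mathcal N_q)\big)=1-\frac{3q}4\,h(1/3),\qquad Q_\leftrightarrow\big(\mathcal F_Y(\mathcal N_q)\big)=1-\frac{3q}4 .$$

**Proof.** On a pure input, $\mathcal V$ has output spectrum $(1/3,2/3)$. The minimum output entropy is additive when one of the channels is entanglement breaking [17]. Hence, if $k$ of the $n$ flags are $-$, the target has output entropy at least $k\,h(1/3)$. The flags are independent of the input, so the Holevo information of $\mathcal K_p^{\otimes n}$ is at most $n[1-p\,h(1/3)]$. Uniformly chosen basis states attain this value.

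With two-way communication, Alice and Bob can keep the Bell pairs sent with flag $+$ and use them for teleportation, achieving the rate $1-p$. Conversely, $\mathcal K_p$ is Pauli covariant, so $Q_\leftrightarrow$ is at most the relative entropy of entanglement of its Choi state [30]. That state is a mixture of a Bell pair, with weight $1-p$, and a separable state. Convexity bounds its relative entropy of entanglement by $1-p$. ∎

For comparison, the qubit capacity in Ref. [1] can be written as
$$C\big(\mathcal F_I(\mathcal N_q)\big)=1-\Big(1-\frac q4\Big)h\Big(\frac q{4-q}\Big).$$
The subtracted term is strictly concave in $q$, and equals $\frac{3q}4h(1/3)$ at $q=0$ and $q=1$. The inversion $\theta_Y$ is therefore strictly better for all $0<q<1$. At low noise, it reduces the loss of capacity from order $q\log(1/q)$ to order $q$.

### C. Optimal quantum communication for qubits

We now come to the unassisted quantum capacity.

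**Theorem 4.** *For $0\le q\le7/9$,*
$$Q\big(\mathcal F_Y(\mathcal N_q)\big)=1-\frac{3q}4\log3 .\tag{7}$$
*For $7/9<q\le1$,*
$$\max\Big\{0,\,1-\frac{3q}4\log3\Big\}\le Q\big(\mathcal F_Y(\mathcal N_q)\big)\le\Big(1-\frac{3q}4\Big)\frac{12-7\log3}5 .\tag{8}$$
*The channel $\mathcal F_Y(\mathcal N_q)$ is degradable if and only if $q\le2/3$. In that range, its private capacity is also given by Eq. (7).*

The proof is in Appendix C. For $q\le2/3$, Eq. (7) follows from the known degradability of flagged mixtures. Beyond this point it relies on a new entropy inequality, proved in Appendix B, which holds with arbitrary quantum side information.

The two sides of Eq. (8) never differ by more than $0.067$. The capacity is positive whenever $q<4/(3\log3)\approx0.841$, whereas with a fixed direction it vanishes for $q\ge1/3$.

The gain over Ref. [1] is a gain over the true capacity of that protocol, and not only over its known lower bound.

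**Proposition 2.** *For qubits, $Q(\mathcal F_I(\mathcal N_q))\le\max\{1-3q/2,\ q/4\}$. For $0<q\le2/3$, this bound is strictly smaller than the capacity (7).*

The proof is also in Appendix C. The following table summarises the comparison.

| Qubit depolarising channel | $U=I$, protocol of Ref. [1] | $U=Y$, optimal protocol |
|---|---|---|
| Probability of heralded noiseless transmission | $q/4$ | $1-3q/4$ |
| Classical capacity at $q=1/2$ | $0.482$ | $0.656$ |
| Quantum capacity at $q=1/3$ | between $0.2063$ and $0.5$ | $0.6038$ |
| Quantum capacity at $q=1/2$ | at most $0.25$ | $0.4056$ |
| Range in which the rate at the maximally mixed input is positive | $q<0.495$ | $q<0.841$ |

One could also apply recent threshold results for two-Pauli channels [31] to the protocol of Ref. [1]. Correcting the heralded $Y$ error and forgetting the flag gives such a channel, with error probability $q/2$. This route cannot reach $q=2/3$, where that channel becomes antidegradable.

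### D. Transmission through arbitrary qubit devices

Proposition 1 requires no symmetry of the noise, and it gives a guarantee in terms of the entanglement fidelity alone.

**Corollary 1.** *Every bistochastic qubit channel with entanglement fidelity $f$ satisfies*
$$Q\big(\mathcal F_Y(\mathcal C)\big)\ge1-(1-f)\log3 .$$
*For every $f\ge5/12$, the depolarising channel attains equality.*

**Proof.** The forward and backward channels are both unital, so
$$fI+\sum_iT_iT_i^\dagger=\frac12\sum_i\big[C_iC_i^\dagger+\theta_Y(C_i)\theta_Y(C_i)^\dagger\big]=I .$$
The normalised $-$ branch of Eq. (3) is therefore unital. Its Kraus operators are traceless, so at most three are linearly independent. Its coherent information on $I/2$ is thus at least $1-\log3$. Averaging over the two flags gives the bound. Equality follows from Theorem 4, since $f=1-3q/4$ for $\mathcal N_q$. ∎

If the noise consists of random rotations about a fixed axis $\mathbf n$, all the $T_i$ are proportional to $\mathbf n\cdot\boldsymbol\sigma$, and Bob can undo the error exactly. The perfect transmission found in Ref. [1] for dephasing about the $y$ axis thus extends to every axis, with a single setting of Charlie's apparatus.

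## V. Conclusions

We determined the classical capacity of the flipped depolarising channel in every dimension. For qubits, we showed that the time reversal of a spin $1/2$ is the optimal backward process, and computed the resulting classical and two-way assisted capacities at all noise levels. We also obtained the exact quantum capacity for $q\le7/9$, which includes an interval of non-degradable channels. The optimal protocol differs from the one in Ref. [1] only by two fixed Pauli gates in the backward arm.

Several questions remain open. For $q>7/9$ we have only the bounds (8), and we do not claim that $7/9$ is the true limit of Eq. (7). In particular, we do not know whether a flipped completely depolarising qubit channel has positive quantum capacity; Eq. (8) shows that it is below $0.046$. In even dimension $d\ge4$, our additivity proof does not cover antisymmetric inversions. Finally, the quantum capacity for $d\ge3$ is not addressed here.

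## Appendix A: Derivation of the classical capacity in arbitrary dimension

Fix $1<\alpha<2$. For a completely positive map $\Phi$, let $m_\alpha(\Phi)=\max_\rho\operatorname{Tr}[\Phi(\rho)^\alpha]$, where the maximum is over states. We use King's theorem [16]: if $\mathcal E$ is an entanglement-breaking channel and $\mathcal M$ is any channel, then $m_\alpha(\mathcal E\otimes\mathcal M)=m_\alpha(\mathcal E)\,m_\alpha(\mathcal M)$.

### 1. The symmetric branch

**Lemma 1.** *For every channel $\mathcal M$,*
$$m_\alpha(\Phi_+\otimes\mathcal M)=\big[(c+2a)^\alpha+(d-1)a^\alpha\big]\,m_\alpha(\mathcal M).$$

**Proof.** The product of $|0\rangle\langle0|$ with an optimal input of $\mathcal M$ attains the right-hand side. For the upper bound, let $\rho$ be any joint input, and let $\xi=(\mathcal I\otimes\mathcal M)(\rho)$ be the resulting state on $A\otimes R$. Then
$$(\Phi_+\otimes\mathcal M)(\rho)=G+c\,\xi,\qquad G=a\big(I\otimes\xi_R+\xi^{T_A}\big).$$
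We bound separately the contribution of $G$ and the increment due to $c\,\xi$.

The channel
$$\rho\mapsto\frac{\operatorname{Tr}[\rho]I+\rho^T}{d+1}=d\int{\rm d}\psi\,\langle\psi|\rho|\psi\rangle\,|\overline\psi\rangle\langle\overline\psi|$$
is entanglement breaking. On every pure input it has spectrum $(2,1,\dots,1)/(d+1)$. King's theorem therefore gives
$$\operatorname{Tr}G^\alpha\le\big[(2a)^\alpha+(d-1)a^\alpha\big]m_\alpha(\mathcal M).\tag{A1}$$

The map $\rho\mapsto\operatorname{Tr}[\rho]I-\rho^T$ is completely positive, so $\xi^{T_A}\le I\otimes\xi_R$. Thus
$$0\le G\le2a\,I\otimes\xi_R .\tag{A2}$$
Factorise $\xi=VV^\dagger$ with $V=\sum_j|j\rangle\otimes V_j$. Put $r_j=\operatorname{Tr}[V_jV_j^\dagger]$ and $\tau_j=V_jV_j^\dagger/r_j$, omitting the indices with $r_j=0$. The $r_j$ sum to one, and both $\tau_j$ and $\xi_R$ are output states of $\mathcal M$.

For $t>0$, we have
$$\begin{aligned}
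\ln\frac{\det(t+G+c\xi)}{\det(t+G)}&=\ln\det\big(I+c\,V^\dagger(t+G)^{-1}V\big)\\
&\ge\ln\det\Big(I+c\sum_jV_j^\dagger(t+2a\xi_R)^{-1}V_j\Big)\\
&\ge\sum_jr_j\ln\det\Big(I+\frac c{r_j}V_j^\dagger(t+2a\xi_R)^{-1}V_j\Big)\\
&=\sum_jr_j\ln\frac{\det(t+2a\xi_R+c\tau_j)}{\det(t+2a\xi_R)} .
\end{aligned}\tag{A3}$$
The equalities use $\det(I+MN)=\det(I+NM)$. The first inequality follows from Eq. (A2), because inversion reverses the operator order. The second is the concavity of $\ln\det$.

For $1<\alpha<2$, there is a constant $\kappa_\alpha>0$ such that
$$x^\alpha=\kappa_\alpha\int_0^\infty\Big[\frac xt-\ln\Big(1+\frac xt\Big)\Big]t^{\alpha-1}\,{\rm d}t\qquad(x\ge0),$$
as one sees by rescaling $t$. The increments $c\,\xi$ and $c\,\tau_j$ all have trace $c$. Integrating Eq. (A3) therefore gives
$$\operatorname{Tr}(G+c\xi)^\alpha-\operatorname{Tr}G^\alpha\le\sum_jr_j\big[\operatorname{Tr}(2a\xi_R+c\tau_j)^\alpha-\operatorname{Tr}(2a\xi_R)^\alpha\big].$$
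By Hölder's inequality and the triangle inequality,
$$\frac{\rm d}{{\rm d}s}\operatorname{Tr}(2a\xi_R+s\tau_j)^\alpha\le\alpha\|\tau_j\|_\alpha\,\|2a\xi_R+s\tau_j\|_\alpha^{\alpha-1}\le\alpha(2a+s)^{\alpha-1}m_\alpha(\mathcal M).$$
Integrating over $0\le s\le c$, we obtain
$$\operatorname{Tr}(G+c\xi)^\alpha-\operatorname{Tr}G^\alpha\le\big[(c+2a)^\alpha-(2a)^\alpha\big]m_\alpha(\mathcal M).$$
Adding Eq. (A1) completes the proof. ∎

### 2. The antisymmetric branch

The following bound is known [18]. We include its short proof.

**Lemma 2.** *For every $k$, $m_\alpha(\Phi_-^{\otimes k})\le[(d-1)b^\alpha]^k$.*

**Proof.** Let $\mathcal W(\rho)=\operatorname{Tr}[\rho]I-\rho^T$. Then $\mathcal W^\dagger\mathcal W(\rho)=\rho+(d-2)\operatorname{Tr}[\rho]I$. For a state $\rho$ of $k$ systems, with marginals $\rho_S$,
$$\operatorname{Tr}\big[\mathcal W^{\otimes k}(\rho)^2\big]=\sum_{S\subseteq\{1,\dots,k\}}(d-2)^{k-|S|}\operatorname{Tr}\rho_S^2\le(d-1)^k .$$
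The state $\zeta=\mathcal W^{\otimes k}(\rho)/(d-1)^k$ thus satisfies $\operatorname{Tr}\zeta^\alpha\le(\operatorname{Tr}\zeta^2)^{\alpha-1}\le(d-1)^{k(1-\alpha)}$, where the first step is Jensen's inequality. Multiplying by $[(d-1)b]^{k\alpha}$ gives the claim. ∎

### 3. Proof of Theorem 2

We omit any branch of zero weight. On a computational basis state, the output of $\mathcal F_I(\mathcal C)$ is diagonal in the computational and flag bases. Apart from one zero, its eigenvalues are $c+2a$ once, and $a$ and $b$ each $d-1$ times. The average of these outputs is
$$\Omega=\sum_\pm\frac{w_\pm}d\,I\otimes|\pm\rangle\langle\pm| .$$
The mutual information of the resulting classical channel, for a uniform input, is the right-hand side of Eq. (6). Call it $C_*$. By Shannon's theorem, $C_*$ is achievable.

For the converse we follow the standard Rényi argument [32]. Let $\zeta$ be an output of $n$ uses, for an arbitrary input. Each pattern of flags gives a block of $\zeta$, on which $\Omega^{\otimes n}$ is a scalar. Apply Lemma 1 once for each $+$ flag, and Lemma 2 to the remaining factors. Summing over the patterns gives
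$$\operatorname{Tr}\big[\zeta^\alpha(\Omega^{\otimes n})^{1-\alpha}\big]\le Z_\alpha^n,$$
where
$$Z_\alpha=\Big(\frac{w_+}d\Big)^{1-\alpha}\big[(c+2a)^\alpha+(d-1)a^\alpha\big]+\Big(\frac{w_-}d\Big)^{1-\alpha}(d-1)b^\alpha .$$

Consider a code with $M=2^{nR}$ equally likely messages, outputs $\zeta_m$, and decoding POVM $\{E_m\}$. We may take the $E_m$ to be block diagonal in the flags. With $\beta=\alpha/(\alpha-1)$, Hölder's inequality and $E_m^\beta\le E_m$ give
$$\operatorname{Tr}[\zeta_mE_m]\le Z_\alpha^{n/\alpha}\big(\operatorname{Tr}[\Omega^{\otimes n}E_m]\big)^{1/\beta}.$$
Averaging over $m$ and using the concavity of $x^{1/\beta}$, we find
$$p_{\rm success}\le Z_\alpha^{n/\alpha}M^{-1/\beta}=2^{-\frac n\beta\left(R-\frac{\log Z_\alpha}{\alpha-1}\right)} .$$
Now $Z_1=1$, and the derivative of $\log Z_\alpha$ at $\alpha=1$ is $C_*$. For every $R>C_*$, the bound therefore decays exponentially once $\alpha$ is close enough to one. ∎

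## Appendix B: An entropy inequality for the universal NOT gate and its complement

In this appendix, entropies are in nats. The channel $\mathcal V$ has the Stinespring isometry $|\psi\rangle\mapsto\sum_{j=x,y,z}\sigma_j|\psi\rangle\otimes|j\rangle/\sqrt3$. Using $\sigma_k\sigma_j=\delta_{jk}I+i\sum_l\varepsilon_{kjl}\sigma_l$, one finds
$$\mathcal V^c\Big(\frac{I+\mathbf r\cdot\boldsymbol\sigma}2\Big)=\frac{I+\mathbf r\cdot\mathbf J}3,$$
where $(J_l)_{jk}=-i\varepsilon_{ljk}$ are the spin-1 matrices.

Let $\rho$ be a state of a qubit $A$ and a finite-dimensional system $R$. Denote by $B$ and $E$ the outputs of $\mathcal V$ and $\mathcal V^c$ acting on $A$, and define
$$\delta_A=\ln2-H(A|R),\qquad\delta_B=\ln2-H(B|R),\qquad\delta_E=\ln3-H(E|R).$$
These quantities are nonnegative.

**Lemma 3.** *For every $\rho$, $\ \delta_E\le\delta_B+\frac57\delta_A$.*

**Proof.** By continuity, we may assume $\rho>0$. Write
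$$\rho=\omega+\Delta,\qquad\omega=\tfrac12I\otimes\rho_R,\qquad\Delta=\sum_j\Delta^{(j)},\qquad\Delta^{(j)}=\tfrac12\sigma_j\otimes\Delta_j ,$$
with Hermitian operators $\Delta_j$ on $R$. The state of $BR$ is $\omega-\Delta/3$, which is positive definite. Dephasing $A$ in the eigenbasis of $\sigma_j$ gives the state $\omega+\Delta^{(j)}$. Set
$$\delta_j=H(\omega)-H(\omega+\Delta^{(j)}).$$
Similarly, $\delta_A=H(\omega)-H(\omega+\Delta)$ and $\delta_B=H(\omega)-H(\omega-\Delta/3)$.

*Step 1: a bound on the environment.* Put $P_0=\rho_R+\Delta_z$, $P_1=\rho_R-\Delta_z$ and $M=\Delta_x-i\Delta_y$. In the standard eigenbases of $\sigma_z$ and $J_z$,
$$2\rho=\begin{pmatrix}P_0&M\\M^\dagger&P_1\end{pmatrix},\qquad3\rho_{ER}=\begin{pmatrix}P_0&M/\sqrt2&0\\M^\dagger/\sqrt2&(P_0+P_1)/2&M/\sqrt2\\0&M^\dagger/\sqrt2&P_1\end{pmatrix}.$$
For $t>0$, the two Schur complements of $t+2\rho$ are the positive definite matrices
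$$S_0=t+P_0-M(t+P_1)^{-1}M^\dagger,\qquad S_1=t+P_1-M^\dagger(t+P_0)^{-1}M .$$
They satisfy
$$\det(t+2\rho)=\det(t+P_0)\det S_1=\det(t+P_1)\det S_0 .$$
Eliminating the first and third blocks of $t+3\rho_{ER}$ leaves exactly their average:
$$\det(t+3\rho_{ER})=\det(t+P_0)\det(t+P_1)\det\frac{S_0+S_1}2 .$$
The concavity of $\ln\det$ now gives
$$\ln\det\Big(I+\frac{3\rho_{ER}}t\Big)\ge\ln\det\Big(I+\frac{2\rho}t\Big)+\frac12\ln\det\Big(I+\frac{P_0\oplus P_1}t\Big).\tag{B1}$$

For any positive semidefinite matrix $N$, as $L\to\infty$,
$$\int_0^L\ln\det(I+N/t)\,{\rm d}t=(1+\ln L)\operatorname{Tr}N-\operatorname{Tr}[N\ln N]+o(1).$$
When we integrate Eq. (B1), the terms proportional to $1+\ln L$ cancel, since $3=2+\frac12\cdot2$. As $P_0\oplus P_1=2(\omega+\Delta^{(z)})$, we are left with
$$3H(ER)-3\ln3\ge2H(AR)-2\ln2+H(\omega+\Delta^{(z)})-\ln2 .$$
Subtracting $3H(R)$ gives $3\delta_E\le2\delta_A+\delta_z$. By rotational covariance, the same holds with $x$ or $y$ in place of $z$. Averaging the three bounds,
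$$\delta_E\le\frac23\delta_A+\frac19(\delta_x+\delta_y+\delta_z).\tag{B2}$$

*Step 2: an integral representation.* We use the standard expression for the Hessian of the entropy in terms of left and right multiplication [33]. For Hermitian $N$ and $u\in[0,1]$, define $\mathsf T^u_N(K)=uNK+(1-u)KN$. This map is linear in $N$ and self-adjoint for the Hilbert-Schmidt product. It is positive definite when $N>0$. For $N>0$ and Hermitian $D$,
$$\gamma_N(D):=-\frac{{\rm d}^2}{{\rm d}s^2}H(N+sD)\Big|_{s=0}=\int_0^1\big\langle D,(\mathsf T^u_N)^{-1}D\big\rangle\,{\rm d}u .$$
Indeed, in an eigenbasis of $N$ with eigenvalues $\lambda_k$, both sides equal $\sum_{k,l}|D_{kl}|^2(\ln\lambda_k-\ln\lambda_l)/(\lambda_k-\lambda_l)$, with the ratio read as $1/\lambda_k$ when $\lambda_k=\lambda_l$.

Take the spectral measure of $(\mathsf T^u_\omega)^{-1/2}\,\mathsf T^u_D\,(\mathsf T^u_\omega)^{-1/2}$ in the vector $(\mathsf T^u_\omega)^{-1/2}D$, and integrate it over $u$. This gives a positive measure $\mu_D$ of total mass $\gamma_\omega(D)$. Whenever $\omega+sD>0$, we have $1+sx>0$ on its support, and
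$$\gamma_{\omega+sD}(D)=\int\frac{{\rm d}\mu_D(x)}{1+sx}.$$
If $\operatorname{Tr}_AD=0$, the first derivative of $H(\omega+sD)$ vanishes at $s=0$. Taylor's formula then gives
$$H(\omega)-H(\omega+sD)=s^2\int{\rm d}\mu_D(x)\int_0^1\frac{1-v}{1+vsx}\,{\rm d}v .\tag{B3}$$

*Step 3: an upper bound on the dephased terms.* The states $\omega\pm\Delta^{(j)}$ are positive definite and unitarily equivalent. Hence $|x|<1$ on the support of $\mu_{\Delta^{(j)}}$, and we can average Eq. (B3) over $s=\pm1$:
$$\delta_j=\int{\rm d}\mu_{\Delta^{(j)}}(x)\int_0^1\frac{1-v}{1-v^2x^2}\,{\rm d}v\le\gamma_\omega(\Delta^{(j)})\int_0^1\frac{{\rm d}v}{1+v}=\gamma_\omega(\Delta^{(j)})\ln2 .$$
The map $\mathsf T^u_\omega$ acts only on $R$, and the Pauli matrices are mutually orthogonal. Therefore $\sum_j\gamma_\omega(\Delta^{(j)})=\gamma_\omega(\Delta)$, and Eq. (B2) becomes
$$\delta_E\le\frac23\delta_A+\frac{\ln2}9\,\gamma_\omega(\Delta).\tag{B4}$$

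*Step 4: a lower bound on the receiver's terms.* Since $\omega+\Delta>0$ and $\omega-\Delta/3>0$, the measure $\mu_\Delta$ is supported in $(-1,3)$. The probability density $2(1-v)$ on $[0,1]$ has mean $1/3$. Jensen's inequality thus gives
$$\int_0^1\frac{1-v}{1+vy}\,{\rm d}v\ge\frac1{2(1+y/3)}\qquad(y>-1).$$
Applying this to Eq. (B3) with $s=1$ and $s=-1/3$, we obtain
$$\delta_A\ge\frac32\int\frac{{\rm d}\mu_\Delta(x)}{3+x},\qquad\delta_B\ge\frac12\int\frac{{\rm d}\mu_\Delta(x)}{9-x}.$$
The two denominators sum to $12$. By the Cauchy-Schwarz inequality,
$$\delta_B+\frac{\delta_A}{21}\ge\frac12\int\Big[\frac1{9-x}+\frac{1/7}{3+x}\Big]{\rm d}\mu_\Delta(x)\ge\frac{(1+1/\sqrt7)^2}{24}\,\gamma_\omega(\Delta).$$
Finally, $1/\sqrt7>3/8$ and $\ln2<7/10$, so
$$\frac{(1+1/\sqrt7)^2}{24}>\frac{121}{1536}>\frac7{90}>\frac{\ln2}9 .$$
Substituting into Eq. (B4) gives $\delta_E\le\delta_B+\big(\frac23+\frac1{21}\big)\delta_A=\delta_B+\frac57\delta_A$. ∎

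## Appendix C: Derivation of the quantum capacity

We return to base-2 logarithms, and rescale $\delta_A$, $\delta_B$ and $\delta_E$ accordingly. Throughout, $p=3q/4$. A complementary channel of $\mathcal K_p$ is
$$\mathcal K_p^c(\rho)=(1-p)\operatorname{Tr}[\rho]\ \oplus\ p\,\mathcal V^c(\rho).$$
Denote the outputs of $\mathcal K_p$ and $\mathcal K_p^c$ by $\hat B$ and $\hat E$.

### 1. The exact formula

On the input $I/2$, the coherent information is $(1-p)+p(1-\log3)=1-p\log3$. This proves the lower bounds in Theorem 4.

For the converse, take any state of the input qubit and a system $R$. Then
$$\begin{aligned}
H(\hat B|R)-H(\hat E|R)&=(1-p)H(A|R)+pH(B|R)-pH(E|R)\\
&=1-p\log3-\big[(1-p)\delta_A+p\,\delta_B-p\,\delta_E\big].
\end{aligned}$$
By Lemma 3, the term in square brackets is at least $(1-12p/7)\,\delta_A$. It is therefore nonnegative for $p\le7/12$, that is, for $q\le7/9$.

Now let $\rho$ be any state of $n$ inputs, and put $R_k=\hat B_1\cdots\hat B_{k-1}\hat E_{k+1}\cdots\hat E_n$. The following sum telescopes:
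$$I_{\rm c}(\mathcal K_p^{\otimes n},\rho)=\sum_{k=1}^n\big[H(\hat B_k|R_k)-H(\hat E_k|R_k)\big]\le n(1-p\log3).$$
This proves Eq. (7).

### 2. The upper bound at higher noise

For $p>7/12$, set $\lambda=12(1-p)/5$. Then $\mathcal K_p$ is a post-processing of the flagged mixture of $\mathcal K_{7/12}$ and $\mathcal V$ with weights $\lambda$ and $1-\lambda$.

Fix a pattern in which $k$ of the $n$ uses are $\mathcal K_{7/12}$. Each remaining use is a post-processing of a rank-one measurement. Replacing these uses by the measurements cannot decrease the coherent information. After the replacement, the receiver and the environment hold the same classical outcomes. The coherent information is then an average of values $I_{\rm c}(\mathcal K_{7/12}^{\otimes k},\cdot)$, each at most $k(1-\frac7{12}\log3)$.

Averaging over the patterns gives $Q(\mathcal K_p)\le\lambda(1-\frac7{12}\log3)$, which is the upper bound in Eq. (8).

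### 3. Degradability

Suppose that $p\le1/2$. On the flag $+$, Bob applies $\mathcal V^c$ with probability $p/(1-p)$. In all other cases he outputs the one-dimensional block. This reproduces $\mathcal K_p^c$, so $\mathcal K_p$ is degradable. For degradable channels, $P=Q$ [34].

Conversely, suppose that a degrading map exists and that $p>0$. Compressing its output to the three-dimensional block gives
$$p\,\mathcal V^c=(1-p)\,\mathcal D_++p\,\mathcal D_-\circ\mathcal V ,$$
where $\mathcal D_\pm$ are completely positive and trace non-increasing. Since $\mathcal V$ is entanglement breaking, the last term has a Kraus representation with operators of rank at most one.

On the other hand, every Kraus operator of $\mathcal V^c$, in any representation, has the form $|\psi\rangle\mapsto\sum_j\langle\phi|\sigma_j|\psi\rangle\,|j\rangle$. If $\phi\ne0$, this operator has rank two, because the vectors $\sigma_j|\psi\rangle$ span $\mathbb C^2$ for every $\psi\ne0$. The last term must therefore vanish. Taking traces gives $p\le1-p$, which completes the proof of Theorem 4. ∎

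### 4. Proof of Proposition 2

We combine the no-cloning and flagging arguments of Refs. [35, 22]. Consider a flagged mixture of the qubit identity, with weight $\lambda$, and an antidegradable channel $\mathcal A$. Its quantum capacity is at most $\lambda$. Indeed, tensor powers of $\mathcal A$ have non-positive coherent information, and by subadditivity each noiseless qubit adds at most one.

Let $\mathcal A_e(\rho)=(1-e)\rho+\frac e2(X\rho X+Z\rho Z)$. By Cerf's cloning criterion [35], a Pauli channel whose largest weight is on the identity is antidegradable if
$$p_x+p_y+p_z+\sqrt{p_xp_y}+\sqrt{p_yp_z}+\sqrt{p_zp_x}\ge\tfrac12 .$$
Hence $\mathcal A_e$ is antidegradable for $1/3\le e\le2/3$.

The $-$ branch of $\mathcal F_I(\mathcal N_q)$ is unitary and has weight $q/4$. The $+$ branch is $(1-q/4)\,\mathcal A_e$, with $e=2q/(4-q)$. For $q\ge4/7$ we have $1/3\le e\le2/3$, and so $Q\le q/4$.

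For $q\le4/7$, the $+$ branch equals $(1-7q/4)\,\mathcal I+(3q/2)\,\mathcal A_{1/3}$. Revealing this decomposition gives a flagged mixture with noiseless weight $1-3q/2$, and so $Q\le1-3q/2$.

Finally, $1-3q/2<1-\frac{3q}4\log3$ for $q>0$, because $\log3<2$. For $q\le2/3$ we also have $q/4\le1/6<1-\frac12\log3\le1-\frac{3q}4\log3$. ∎
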